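\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Strong Law of Large Numbers for Super-critical Branching Brownian Motion with Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kesten announced in 1978, and Louidor and Saglietti later proved, a strong law of large numbers for super-critical branching Brownian motion with drift towards an absorbing origin. We give a short, self-contained proof of their theorem, covering the whole super-critical regime and both almost sure and $L^1$ convergence. We write the normalized population as a series of one-step fluctuations and pass to the limit term by term. Dominated convergence applies because the mean semigroup, multiplied by $t^{3/2}$, is a Lipschitz function of $1/t$. The proof uses no truncation, change of measure, many-to-two formula or intermediate time scale.
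\end{abstract}

\section{Introduction and Results}

Fix $c,r>0$ and a probability distribution $\mu$ on $\N_0$. The \emph{$(c,r,\mu)$-dynamics} is the particle system governed by the following rules.
\begin{enumerate}[label=\roman*.]
\item At time zero there is one particle, placed at $x>0$.
\item Particles perform independent Brownian motions with unit variance and drift $-c$.
\item After an independent exponential lifetime of rate $r$, a particle leaves in its place an independent, $\mu$-distributed number of children, which obey the same rules.
\item A particle that reaches the origin is removed.
\end{enumerate}
Our notation is close to that of~\cite{LS}.
\begin{itemize}
\item $N_t$ is the set of particles present at time $t$, and $u_t$ is the position of $u\in N_t$. The particles located in a Borel set $B\subseteq(0,\infty)$ form the subset $N_t(B)$.
\item $P_x$ and $\E_x$ refer to the dynamics started at $x$, and $(\F_t)_{t\ge0}$ is its filtration.
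\item $\mu_1$ and $\mu_2$ are the first two moments of $\mu$. We put $\beta:=r(\mu_1-1)$ and $\gamma:=\beta-c^2/2$.
\item \emph{Survival} is the event that $N_t\neq\emptyset$ for every $t\ge 0$.
\end{itemize}
The mean population size is of order $t^{-3/2}e^{\gamma t}$ (see Lemma~\ref{lem:kernel}). When $\gamma>0$ the population itself grows at this rate on survival, according to the following statement, which appears without proof in~\cite{Kesten}.

\begin{theorem*}[Kesten]
Suppose that $\gamma>0$ and $\mu_2<\infty$, and let $x>0$. Then survival has positive probability. Moreover, almost surely, the ratios $|N_t(I)|/\E_x|N_t(I)|$, for all intervals $I\subseteq(0,\infty)$ of positive length, converge to a common limit, and this limit is positive on survival.
\end{theorem*}

The first proof, of a stronger statement, is due to Louidor and Saglietti~\cite{LS}. The purpose of this note is to prove their statement by a simpler method.

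\subsection{Main results}

From now on we assume that $\gamma>0$ and $\mu_2<\infty$. Define
\[
h(y):=\sqrt{\frac2\pi}\,\frac{y e^{cy}}{c^2},\qquad \nu(dy):=c^2ye^{-cy}\,dy\qquad(y>0).
\]
The probability measure $\nu$ is the minimal quasi-stationary distribution of the motion of a single particle. The \emph{additive martingale} is
\[
D_t:=\frac{e^{-\gamma t}}{h(x)}\sum_{u\in N_t}h(u_t).
\]
It is a nonnegative right-continuous martingale under $P_x$ (see Subsection~\ref{ss:first}), so it has an almost sure limit $D_\infty$. The next two statements are Proposition~1.1 and Theorem~1.2 of~\cite{LS}.

\begin{proposition}\label{prop:D}
For every $x>0$, $D_t\to D_\infty$ in $L^1(P_x)$, and $D_\infty>0$ almost surely on survival.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $x>0$. There is an event of $P_x$-probability one on which
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\frac{|N_t(B)|}{\E_x|N_t|}=\nu(B)\,D_\infty
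\end{equation}
for all Borel sets $B\subseteq(0,\infty)$ with $\nu(\partial B)=0$. For each Borel set $B\subseteq(0,\infty)$, with no condition on its boundary, \eqref{eq:main} holds in $L^1(P_x)$.
\end{theorem}

Since $\E_xD_\infty=1$, survival has positive probability, and the $L^1$ convergence gives $\E_x|N_t(B)|/\E_x|N_t|\to\nu(B)$. Taking ratios in~\eqref{eq:main}, we obtain the following corollary, and with it Kesten's theorem.

\begin{corollary}
Almost surely, $|N_t(B)|/\E_x|N_t(B)|\to D_\infty$ for all Borel $B$ with $\nu(\partial B)=0<\nu(B)$. Almost surely on survival, the empirical distribution $|N_t(\cdot)|/|N_t|$ converges weakly to $\nu$.
\end{corollary}

\subsection{Motivation and related work}

General strong laws for branching Markov processes, such as those of Asmussen and Hering~\cite{AH}, Engl\"ander, Harris and Kyprianou~\cite{EHK}, and Bansaye, Berah and Cloez~\cite{BBC}, require $\nu(h)<\infty$. Here $\nu(h)=\infty$, which is reflected in the factor $t^{-3/2}$ in the mean. A second difficulty is that $D$ is bounded in $L^2$ only when $\beta>c^2$. In that range Jonckheere and Saglietti~\cite{JS} proved~\eqref{eq:main} in $L^2$.

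We know of two proofs of the strong law in the whole range $\beta>c^2/2$. Louidor and Saglietti~\cite{LS} discard the particles that cross a curve $s\mapsto M(1+s^{3/4})$, bound the discarded mass, and apply the many-to-two lemma to the remainder. Hou, Ren and Song~\cite{HRS} use a spine decomposition, a truncation of the offspring numbers and Hermite expansions. They obtain more than we do, namely asymptotic expansions of any order under logarithmic moment assumptions. Both proofs compare the population at time $t$ with its conditional mean at an intermediate time $s(t)\ll t$, and then analyze that conditional mean. Both first obtain almost sure convergence along a sequence of times with vanishing gaps, and then interpolate.

Several of our tools are borrowed. The telescoping sum of one-step martingale increments is classical, and it is used in nearly the present form in~\cite{BBC}. Exponents slightly larger than $1$ were used to get past the $L^2$ regime by Biggins~\cite{Biggins}, and for this model in~\cite{HRS}. Passing to continuous time through bounds over intervals of length $\delta$ goes back to~\cite{AH}, and our version counts particles with a random characteristic, as in Nerman~\cite{Nerman}. For Proposition~\ref{prop:D}, see also~\cite{Kyp,HHK}. Our proof of positivity uses the monotonicity in the starting point, as does~\cite{LS}, and rules out accumulation at the origin, the obstruction identified in~\cite{JS}. The step that we have not seen elsewhere is the use of Lemma~\ref{lem:kernel} to dominate the telescoping sum uniformly in time. This step is what removes the intermediate time and the vanishing gaps.

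\subsection{A word about the proof}

For a measurable function $f$ on $(0,\infty)$, let
\[
Z_t(f):=e^{-\gamma t}\sum_{u\in N_t}f(u_t),\qquad Q_tf(y):=\E_yZ_t(f),\qquad W:=h(x)D_\infty=\lim_{t\to\infty}Z_t(h).
\]
We must show that $t^{3/2}Z_t(f)\to\nu(f)W$. At integer times,
\[
n^{3/2}Z_n(f)=\sum_{k=0}^n\eta_k\big(n^{3/2}Q_{n-k}f\big),
\]
where $\eta_0:=Z_0$ and $\eta_k(g):=Z_k(g)-\E_x(Z_k(g)\mid\F_{k-1})$. As $n\to\infty$, the $k$-th term tends to $\nu(f)\eta_k(h)$, and these limits add up to $\nu(f)W$. So the only issue is to exchange the limit and the sum. Two estimates allow this: $\eta_k(g)$ is exponentially small in $k$ in $L^1$ (Lemma~\ref{lem:step}), and $t\mapsto t^{3/2}Q_tf$ has finite total variation on $[1,\infty)$ (Lemma~\ref{lem:kernel}). Running the argument with time step $\delta$ and letting $\delta\downarrow0$ gives the full limit.

Section~\ref{sec:D} contains the first estimate and the proof of Proposition~\ref{prop:D}. Section~\ref{sec:as} contains the second estimate and the almost sure part of Theorem~\ref{thm:main}. The $L^1$ part is deduced in Section~\ref{sec:L1}. Throughout, $C$ denotes a finite constant that depends only on $c,r,\mu$ and $x$.

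\section{Proof of Proposition \ref{prop:D}}\label{sec:D}

\subsection{First moments and the free dynamics}\label{ss:first}

Let $\bar N$ be the \emph{free} dynamics, which starts at $0$ and ignores rule iv. We realize $P_y$, for all $y>0$ at once, by translating $\bar N$ by $y$ and deleting the particles whose ancestral path has touched the origin. The size $|\bar N_t|$ is a continuous-time Galton--Watson process. It has mean $e^{\beta t}$, and its second moment is finite because $\mu_2<\infty$ \cite[Chapter~III]{AN}. Given the genealogy, each ancestral path is a Brownian motion with drift $-c$. Conditioning on the genealogy therefore gives
\begin{equation}\label{eq:exp}
\E_y\sum_{u\in N_t}e^{\theta u_t}\le e^{\theta y}\,\E\sum_{u\in\bar N_t}e^{\theta u_t}=e^{\theta y+\psi(\theta)t},\qquad\psi(\theta):=\gamma+\tfrac12(\theta-c)^2.
\end{equation}
In the same way, the transition density of absorbed Brownian motion with drift (reflection principle and Girsanov's formula) gives
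\begin{equation}\label{eq:Q}
Q_tf(y)=\frac1{\sqrt{2\pi t}}\int_0^\infty f(z)\,e^{c(y-z)}\Big(e^{-\frac{(y-z)^2}{2t}}-e^{-\frac{(y+z)^2}{2t}}\Big)\,dz.
\end{equation}
For $f=h$, the substitution $z\mapsto-z$ in the second term leaves the mean of a Gaussian centered at $y$, and we find $Q_th=h$.

If $\xi$ is a functional of the dynamics and $u\in N_t$, we write $\xi^u$ for the same functional of the dynamics issued from $u$ at time $t$. The branching property says that, given $\F_t$, these dynamics are independent with laws $P_{u_t}$. Since
\begin{equation}\label{eq:branch}
Z_{t+s}(f)=e^{-\gamma t}\sum_{u\in N_t}Z_s^u(f),
\end{equation}
we have $\E_x(Z_{t+s}(f)\mid\F_t)=Z_t(Q_sf)$. Hence $(Q_t)$ is a semigroup and $Z_t(h)=h(x)D_t$ is a martingale.

We need second moments only up to time $1$:
\begin{equation}\label{eq:S}
S_\theta:=\sup_{s\le1}\sum_{u\in\bar N_s}e^{\theta u_s}\quad\text{satisfies}\quad\E S_\theta^2<\infty\qquad(\theta\ge0).
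\end{equation}
Indeed, by Cauchy--Schwarz and conditioning on the genealogy,
\[
\E\Big(\sum_{u\in\bar N_1}e^{\theta u_1}\Big)^2\le\E\Big(|\bar N_1|\sum_{u\in\bar N_1}e^{2\theta u_1}\Big)=e^{2\theta^2-2c\theta}\,\E|\bar N_1|^2<\infty,
\]
and Doob's inequality applies to the martingale $e^{-\psi(\theta)s}\sum_{u\in\bar N_s}e^{\theta u_s}$.

\subsection{A one-step estimate}

Since $\gamma>0$, we can fix $p\in(1,2]$ so close to $1$ that $\frac{c^2}2(p^2-1)^2<(p-1)\gamma$. With $a:=pc>c$, this says that
\[
\eps:=\gamma-\psi(pa)/p>0.
\]
We measure functions in the norm
\[
\|g\|:=\sup_{y>0}e^{-ay}|g(y)|.
\]
It is finite for $h$ and for bounded functions, and $Q_t$ is a bounded operator for this norm by~\eqref{eq:exp}.

\begin{lemma}\label{lem:step}
Let $\xi$ be a real functional of the dynamics with $\E_y\xi^2\le K^2e^{2ay}$ for all $y>0$. Then, for all $t\ge0$,
\[
\E_x\Big|e^{-\gamma t}\sum_{u\in N_t}\big(\xi^u-\E_{u_t}\xi\big)\Big|\le Ke^{ax-\eps t}.
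\]
\end{lemma}

\begin{proof}
Given $\F_t$, the summands are independent and centered. The conditional $L^1$ norm of their sum is thus at most its conditional standard deviation, which is at most
\[
K\Big(\sum_{u\in N_t}e^{2au_t}\Big)^{1/2}\le K\Big(\sum_{u\in N_t}e^{pau_t}\Big)^{1/p},
\]
because the $\ell^2$ norm is bounded by the $\ell^p$ norm. By Jensen's inequality and~\eqref{eq:exp}, the right side has expectation at most $Ke^{ax+\psi(pa)t/p}=Ke^{ax+(\gamma-\eps)t}$.
\end{proof}

For a time step $\delta\in(0,1]$, define the random linear functionals
\[
\eta_0(g):=Z_0(g),\qquad\eta_k(g):=Z_{k\delta}(g)-Z_{(k-1)\delta}(Q_\delta g)\quad(k\ge1).
\]
Under $P_y$ we have $|Z_\delta(g)|\le\|g\|e^{ay}S_a$. By~\eqref{eq:branch} and~\eqref{eq:S}, Lemma~\ref{lem:step} with $\xi=Z_\delta(g)$ and $t=(k-1)\delta$ gives
\begin{equation}\label{eq:eta}
\E_x|\eta_k(g)|\le C\|g\|e^{-\eps k\delta}
\end{equation}
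for $k\ge1$. For $k=0$ this bound is trivial. Also, by telescoping,
\begin{equation}\label{eq:tele}
Z_{n\delta}(g)=\sum_{k=0}^n\eta_k\big(Q_{(n-k)\delta}\,g\big).
\end{equation}

\subsection{Convergence of $D_t$ in $L^1$}

Take $g=h$ in~\eqref{eq:tele} and let $n\to\infty$. Since $Q_th=h$, we get, for every $\delta\in(0,1]$,
\begin{equation}\label{eq:W}
W=\sum_{k=0}^\infty\eta_k(h)\quad\text{almost surely.}
\end{equation}
By~\eqref{eq:eta} the series converges in $L^1$, so $\E_xW=h(x)$, that is, $\E_xD_\infty=1$. Scheff\'e's lemma now shows that $D_t\to D_\infty$ in $L^1$.

\subsection{Strict positivity of $D_\infty$ on survival}

This subsection is not needed for Theorem~\ref{thm:main}. Let $q(y):=P_y(W>0)$. It is positive because $\E_yW=h(y)$. It is nondecreasing because, in the coupling of Subsection~\ref{ss:first}, $Z_t(h)$ is nondecreasing in the starting point. Since $\E_y|N_1|\to0$ as $y\downarrow0$ by~\eqref{eq:Q}, we can fix $b>0$ such that $\E_y|N_1|\le\frac12$ for $y<b$.

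By~\eqref{eq:branch}, $W=e^{-\gamma n}\sum_{u\in N_n}W^u$. Hence $P_x(W>0\mid\F_n)\ge q(b)$ whenever $N_n$ has a particle in $[b,\infty)$. On $\{W=0\}$ these conditional probabilities tend to $0$ almost surely, by L\'evy's zero--one law. So, almost surely on $\{W=0\}$, all particles lie in $(0,b)$ at all large integer times.

Let $A_{j,n}$ be the event that all particles lie in $(0,b)$ at times $j,j+1,\dots,n$. By the choice of $b$,
\[
\E_x\big(|N_{n+1}|;A_{j,n+1}\big)\le\E_x\big(|N_{n+1}|;A_{j,n}\big)\le\tfrac12\,\E_x\big(|N_n|;A_{j,n}\big).
\]
Thus $P_x(N_n\ne\emptyset,\,A_{j,n})\le2^{j-n}\E_x|N_j|$, which tends to $0$ as $n\to\infty$. Survival therefore has probability zero on each event $\bigcap_{n\ge j}A_{j,n}$, and hence on $\{W=0\}$. This completes the proof of Proposition~\ref{prop:D}.\qed

\section{Proof of Theorem \ref{thm:main} -- Almost Sure Convergence}\label{sec:as}

\subsection{Sharp asymptotics for $Q_t$}

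\begin{lemma}\label{lem:kernel}
Let $f$ be bounded and measurable. Put $G_t:=t^{3/2}Q_tf$ for $0<t<\infty$ and $G_\infty:=\nu(f)h$. Then
\[
\|G_t-G_s\|\le C\|f\|_\infty\Big|\frac1t-\frac1s\Big|\qquad(0<s,t\le\infty).
\]
In particular, $t^{3/2}e^{-\gamma t}\,\E_x|N_t|\to h(x)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Writing the difference of exponentials in~\eqref{eq:Q} as an integral, we get
\[
G_t(y)=\frac1{\sqrt{2\pi}}\int_0^\infty f(z)\,e^{c(y-z)}\int_{(y-z)^2/2}^{(y+z)^2/2}e^{-w/t}\,dw\,dz.
\]
This formula also holds for $t=\infty$, when the inner integral equals $2yz$. Now $|e^{-w/t}-e^{-w/s}|\le w\,|1/t-1/s|$, and the integral of $w$ between the given limits is $yz(y^2+z^2)$. Therefore
\[
|G_t(y)-G_s(y)|\le\|f\|_\infty\Big|\frac1t-\frac1s\Big|\,e^{cy}\int_0^\infty yz(y^2+z^2)e^{-cz}\,dz.
\]
The last integral is a polynomial in $y$ and $a>c$, so the bound follows. The final assertion is the case $f=1$, $s=\infty$.
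\end{proof}

\subsection{Convergence along arithmetic sequences}

\begin{proposition}\label{prop:lattice}
Let $\delta\in(0,1]$ and let $f$ be bounded and measurable. Then, $P_x$-almost surely,
\[
\lim_{n\to\infty}(n\delta)^{3/2}Z_{n\delta}(f)=\nu(f)W.
\]
\end{proposition}

\begin{proof}
Put $g_0:=\delta^{3/2}f$ and $g_j:=G_{j\delta}$ for $j\ge1$. Then~\eqref{eq:tele} reads
\begin{equation}\label{eq:series}
(n\delta)^{3/2}Z_{n\delta}(f)=\sum_{k=0}^n\Big(\frac n{(n-k)\vee1}\Big)^{3/2}\eta_k(g_{n-k}).
\end{equation}
By Lemma~\ref{lem:kernel},
\[
\|g_j-\nu(f)h\|\to0\qquad\text{and}\qquad L:=\|g_0\|+\sum_{j\ge0}\|g_{j+1}-g_j\|<\infty.
\]
Each $\eta_k$ involves only finitely many particles and the bounded operator $Q_\delta$, so it is continuous for $\|\cdot\|$. Hence the $k$-th term of~\eqref{eq:series} tends to $\nu(f)\eta_k(h)$ as $n\to\infty$. Since $n\le(k+1)\,((n-k)\vee1)$, this term is bounded in absolute value, for all $n\ge k$, by $(k+1)^{3/2}V_k$, where
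\[
V_k:=|\eta_k(g_0)|+\sum_{j\ge0}|\eta_k(g_{j+1}-g_j)|.
\]
By~\eqref{eq:eta}, $\E_xV_k\le CLe^{-\eps k\delta}$, and so $\sum_k(k+1)^{3/2}V_k<\infty$ almost surely. On this event, dominated convergence for series shows that~\eqref{eq:series} tends to $\nu(f)\sum_k\eta_k(h)$, which is $\nu(f)W$ by~\eqref{eq:W}.
\end{proof}

\subsection{The full limit}

Let $f$ be continuous on the compact interval $[0,\infty]$. For $\delta\in(0,1]$ define
\[
\xi_\delta^-:=\inf_{0\le s<\delta}Z_s(f),\qquad\xi_\delta^+:=\sup_{0\le s<\delta}Z_s(f),\qquad f_\delta^\pm(y):=\E_y\xi_\delta^\pm.
\]
These are measurable because $s\mapsto Z_s(f)$ is right-continuous. Moreover $|\xi_\delta^\pm|\le\|f\|_\infty S_0$, so by~\eqref{eq:S} the functions $f_\delta^\pm$ are bounded and Lemma~\ref{lem:step} applies to $\xi_\delta^\pm$. It shows that the sums
\[
Y_n^\pm:=e^{-\gamma n\delta}\sum_{u\in N_{n\delta}}(\xi_\delta^\pm)^u\qquad\text{satisfy}\qquad\E_x\sum_{n\ge1}n^{3/2}\big|Y_n^\pm-Z_{n\delta}(f_\delta^\pm)\big|<\infty.
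\]
Together with Proposition~\ref{prop:lattice}, this gives $(n\delta)^{3/2}Y_n^\pm\to\nu(f_\delta^\pm)W$ almost surely. By~\eqref{eq:branch}, $Y_n^-\le Z_t(f)\le Y_n^+$ for $n\delta\le t<(n+1)\delta$. Hence, almost surely,
\[
\nu(f_\delta^-)W\le\liminf_{t\to\infty}t^{3/2}Z_t(f)\le\limsup_{t\to\infty}t^{3/2}Z_t(f)\le\nu(f_\delta^+)W.
\]
Now let $\delta\downarrow0$ along a sequence. For each $y>0$, right-continuity at time zero gives $\xi_\delta^\pm\to f(y)$ $P_y$-almost surely. By dominated convergence, $f_\delta^\pm(y)\to f(y)$ and then $\nu(f_\delta^\pm)\to\nu(f)$. We have proved that
\begin{equation}\label{eq:cont}
\lim_{t\to\infty}t^{3/2}Z_t(f)=\nu(f)W\quad\text{almost surely.}
\end{equation}

Apply~\eqref{eq:cont} to a countable dense subset of $C[0,\infty]$ containing the constant $1$. On a single event of probability one, the finite measures $t^{3/2}Z_t$ then converge weakly on $[0,\infty]$ to $W\nu$, which does not charge $0$ or $\infty$. On that event the portmanteau theorem gives $t^{3/2}Z_t(\one_B)\to\nu(B)W$ for every Borel set $B\subseteq(0,\infty)$ with $\nu(\partial B)=0$. Finally,
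\begin{equation}\label{eq:ratio}
\frac{|N_t(B)|}{\E_x|N_t|}=\frac{t^{3/2}Z_t(\one_B)}{t^{3/2}e^{-\gamma t}\,\E_x|N_t|},
\end{equation}
and the denominator on the right tends to $h(x)$ by Lemma~\ref{lem:kernel}. Since $W=h(x)D_\infty$, the almost sure part of Theorem~\ref{thm:main} follows.\qed

\section{Proof of Theorem \ref{thm:main} -- $L^1$-convergence}\label{sec:L1}

Let $f\in C[0,\infty]$ be nonnegative. By Lemma~\ref{lem:kernel}, the mean of $t^{3/2}Z_t(f)$ tends to $\nu(f)h(x)$, which is the mean of $\nu(f)W$. So~\eqref{eq:cont} holds in $L^1$, by Scheff\'e's lemma. For an arbitrary Borel set $B\subseteq(0,\infty)$, put $g:=|\one_B-f|$. Then
\[
\E_x\big|t^{3/2}Z_t(\one_B)-\nu(B)W\big|\le t^{3/2}Q_tg(x)+\E_x\big|t^{3/2}Z_t(f)-\nu(f)W\big|+\nu(g)h(x).
\]
By Lemma~\ref{lem:kernel} again, the right side tends to $2\nu(g)h(x)$. This can be made arbitrarily small by the choice of $f$, since $\one_B$ is a limit in $L^1(\nu)$ of nonnegative functions in $C[0,\infty]$. Hence $t^{3/2}Z_t(\one_B)\to\nu(B)W$ in $L^1$, and~\eqref{eq:ratio} completes the proof.\qed

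\begin{thebibliography}{99}

\bibitem{AH} S.~Asmussen and H.~Hering. Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976), 195--212.

\bibitem{AN} K.~B.~Athreya and P.~E.~Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BBC} V.~Bansaye, T.~Berah and B.~Cloez. Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324 (2025).

\bibitem{Biggins} J.~D.~Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} 20 (1992), 137--151.

\bibitem{EHK} J.~Engl\"ander, S.~C.~Harris and A.~E.~Kyprianou. Strong law of large numbers for branching diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010), 279--298.

\bibitem{HHK} J.~W.~Harris, S.~C.~Harris and A.~E.~Kyprianou. Further probabilistic analysis of the Fisher--Kolmogorov--Petrovskii--Piscounov equation: one sided travelling-waves. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 125--145.

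\bibitem{HRS} H.~Hou, Y.-X.~Ren and R.~Song. Asymptotic expansion for branching killed Brownian motion with drift. arXiv:2307.10754 (2023).

\bibitem{JS} M.~Jonckheere and S.~Saglietti. On the Kesten--Stigum theorem in $L^2$ beyond $\lambda$-positivity. arXiv:1701.07634 (2017); see also arXiv:1711.05674.

\bibitem{Kesten} H.~Kesten. Branching Brownian motion with absorption. \emph{Stochastic Process. Appl.} 7 (1978), 9--47.

\bibitem{Kyp} A.~E.~Kyprianou. Travelling wave solutions to the K-P-P equation: alternatives to Simon Harris' probabilistic analysis. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004), 53--72.

\bibitem{LS} O.~Louidor and S.~Saglietti. A strong law of large numbers for super-critical branching Brownian motion with absorption. \emph{J. Stat. Phys.} 181 (2020); arXiv:1708.08440.

\bibitem{Nerman} O.~Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.

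\end{thebibliography}

\end{document}
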